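\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corl}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{ques*}{Question}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Balanced colorings of hypergraphs with given average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a $k$-uniform $k$-partite hypergraph with $n$ vertices in each part, average degree $D$ and maximum degree $\Delta$. Its balanced chromatic number $\chi_b(H)$ is the least number of independent sets, each meeting all parts equally, that partition its vertices. Dhawan proved that $\chi_b(H)\le((k-1+\eps)\Delta/\log\Delta)^{1/(k-1)}$ when $\Delta$ is large and $n\ge C\Delta^{5+1/(k-1)}\log\Delta$, and asked about denser hypergraphs. We prove this bound with $D$ in place of $\Delta$, for all $n\ge C\Delta^{1/(k-1)}$. The order of the bound persists down to $n\ge(\frac{k}{k-1}+\eps)\Delta^{1/(k-1)}$, and here $\frac{k}{k-1}$ is best possible. We also show that the optimal leading constant for balanced colorings is determined by the one for balanced independent sets.
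\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k\ge2$ is a fixed integer and logarithms are natural. By a \emph{$k$-graph} we always mean a finite $k$-uniform $k$-partite hypergraph $H=(V_1\cup\dots\cup V_k,E)$, so that each edge has one vertex in every part $V_i$. A set of vertices is \emph{$m$-balanced} if it has $m$ vertices in every part, and \emph{balanced} if this holds for some $m$. We call $H$ itself $n$-balanced if its vertex set is. In that case its average degree is $|E|/n$, and its maximum degree $\Delta(H)$ is at most $n^{k-1}$.

A $k$-graph is always $2$-colorable. The problem becomes interesting once the color classes have to be spread evenly over the parts.

\begin{defn}
Let $H$ be an $n$-balanced $k$-graph. The \emph{balanced independence number} $\alpha_b(H)$ is the largest $t$ such that some $t$-balanced set contains no edge. A \emph{balanced coloring} is a partition of $V(H)$ into balanced independent sets. The \emph{balanced chromatic number} $\chi_b(H)$ is the least number of sets in such a partition, or $\infty$ if there is none.
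\end{defn}

Note that $\chi_b(H)\ge n/\alpha_b(H)$. For $k=2$, the extremal order of $\alpha_b$ was found by Axenovich, Sereni, Snyder and Weber \cite{ASSW}, and their constant was improved by Chakraborti \cite{Cha}. For colorings, Feige and Kogan \cite{FK} showed that a bipartite graph $G$ of average degree $D$ with $\chi_b(G)<\infty$ has $\chi_b(G)\le\max\{2,\lfloor 2D\rfloor+1\}$. In terms of the maximum degree, a logarithmic factor can be saved.

\begin{theo}[\cite{FK,Cha}]\label{theo:graphs}
Let $0<\eps<1$, let $C$ and $\Delta$ be large in terms of $\eps$, and let $G$ be an $n$-balanced bipartite graph of maximum degree $\Delta$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{it:FK} If $n\ge2(1+\eps)\Delta$, then $\chi_b(G)\le20\Delta/(\eps^2\log\Delta)$.
\item\label{it:Cha} If $n\ge C\Delta^2\log\Delta$, then $\chi_b(G)\le(1+\eps)\Delta/\log\Delta$.
\end{enumerate}
\end{theo}

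The range of $n$ in \ref{it:Cha} was extracted from Chakraborti's proof by Dhawan, who extended both problems to hypergraphs.

\begin{theo}[\cite{Dha}]\label{theo:Dhawan}
Let $\eps>0$, and let $C$, $D$ and $\Delta$ be large in terms of $\eps$ and $k$.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item\label{D1} For each $n\ge\Delta^{1/(k-1)}$, some $n$-balanced $k$-graph $H$ with $\Delta(H)\le\Delta$ has
$\alpha_b(H)\le\big(\frac{k+\eps}{k-1}\frac{\log\Delta}{\Delta}\big)^{1/(k-1)}n$.
\item\label{D2} If $n\ge CD^{1/(k-1)}(\log D)^{1-1/(k-1)}$, then every $n$-balanced $k$-graph $H$ with $Dn$ edges has
$\alpha_b(H)\ge\big(\frac{1-\eps}{k-1}\frac{\log D}{D}\big)^{1/(k-1)}n$.
\item\label{D3} If $n\ge C\Delta^{5+1/(k-1)}\log\Delta$, then every $n$-balanced $k$-graph $H$ of maximum degree $\Delta$ has
$\chi_b(H)\le\big((k-1+\eps)\frac{\Delta}{\log\Delta}\big)^{1/(k-1)}$.
\end{enumerate}
\end{theo}

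We know of no later improvement of these bounds. Dhawan asked whether something like \ref{D3} holds for $n\approx\Delta^{\Theta(1/(k-1))}$. Our main result answers this with the optimal exponent and no loss in the constant. It also replaces the maximum degree in the bound by the average degree.

\begin{theo}\label{theo:main}
For all $\eps>0$ and $k\ge2$ there is $C$ with the following property. Let $\Delta\ge D\ge C$ and $n\ge C\Delta^{1/(k-1)}$. Then every $n$-balanced $k$-graph $H$ with at most $Dn$ edges and $\Delta(H)\le\Delta$ satisfies
\[
\chi_b(H)\le\left((k-1+\eps)\frac{D}{\log D}\right)^{1/(k-1)}.
\]
\end{theo}

Thus the whole vertex set can be partitioned into balanced independent sets that are, on average, as large as the single set given by \ref{D2}. Both improvements appear to be new even for $k=2$. Chakraborti \cite{Cha} observed that the average degree alone cannot bound $\chi_b$, because one vertex of full degree rules out every balanced coloring. Theorem~\ref{theo:main} shows that it is enough to exclude degrees within a constant factor of the full degree.

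Theorem~\ref{theo:main} rests on three further results. The first removes the logarithmic factor from the range of $n$ in \ref{D2}. Its proof is a version of the classical convexity argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} and Erd\H{o}s \cite{Erd}.

\begin{theo}\label{theo:independent}
For all $0<\eps<1$ and $k\ge2$ there is $C$ such that, if $D\ge C$ and $n\ge CD^{1/(k-1)}$, then every $n$-balanced $k$-graph $H$ with at most $Dn$ edges satisfies
\[
\alpha_b(H)\ge\left(\frac{1-\eps}{k-1}\cdot\frac{\log D}{D}\right)^{1/(k-1)}n.
\]
\end{theo}

The second gives up the leading constant in Theorem~\ref{theo:main} in exchange for the asymptotically exact range of $n$. It extends Theorem~\ref{theo:graphs}\ref{it:FK}, with an unspecified constant, to all $k$ and to the average degree.

\begin{theo}\label{theo:threshold}
For all $\eps>0$ and $k\ge2$ there is $C$ with the following property. Let $\Delta\ge D\ge C$ and $n\ge\big(\frac{k}{k-1}+\eps\big)\Delta^{1/(k-1)}$. Then every $n$-balanced $k$-graph $H$ with at most $Dn$ edges and $\Delta(H)\le\Delta$ satisfies
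\[
\chi_b(H)\le C\left(\frac{D}{\log D}\right)^{1/(k-1)}.
\]
\end{theo}

A standard example from matching theory (see \cite{LM}) shows that $k/(k-1)$ cannot be lowered. Take a $(\lceil n/k\rceil-1)$-balanced set $W$, and let $H$ have all possible edges that avoid $W$. Then $n=(\frac{k}{k-1}-o(1))\Delta(H)^{1/(k-1)}$. Every $t$-balanced independent set has at least $t$ vertices in $W$, and $|W|<n$, so $\chi_b(H)=\infty$.

The mere existence of a balanced coloring is equivalent to that of a perfect matching in the $k$-partite complement \cite{FK,Dha}. Vertex degree thresholds for such matchings are the subject of \cite{LM,LWY,HLWY}, and what we add in Theorem~\ref{theo:threshold} is the bound on the number of colors. To reach the value $k/(k-1)$ we use the recent proof of Feige's conjecture \cite{FHW,NW}. None of our other theorems needs it.

The third result concerns the factor $k^{1/(k-1)}$ that separates \ref{D1} from both \ref{D2} and \ref{D3}.

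\begin{defn}\label{def:admissible}
A number $\lambda>0$ is \emph{admissible} if there is $C_0\ge3$ such that, whenever $D\ge C_0$ and $n\ge C_0D^{1/(k-1)}$, every $n$-balanced $k$-graph $H$ with at most $Dn$ edges has $\alpha_b(H)\ge(\lambda\log D/D)^{1/(k-1)}n$. Let $\lambda_k$ be the supremum of the admissible numbers.
\end{defn}

Theorem~\ref{theo:independent} and \ref{D1} give $\frac1{k-1}\le\lambda_k\le\frac{k}{k-1}$. We do not narrow this interval. We do show that $\lambda_k$, whatever its value, is also the optimal constant for colorings.

\begin{theo}\label{theo:transfer}
For every $0<\lambda<\lambda_k$ there is $C$ with the following property. Let $\Delta\ge D\ge C$ and $n\ge C\Delta^{1/(k-1)}$. Then every $n$-balanced $k$-graph $H$ with at most $Dn$ edges and $\Delta(H)\le\Delta$ satisfies
\[
\chi_b(H)\le\left(\frac{D}{\lambda\log D}\right)^{1/(k-1)}.
\]
For $\lambda>\lambda_k$ there is no such $C$.
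\end{theo}

Theorem~\ref{theo:main} is the case $\lambda=1/(k-1+\eps)$.

The proofs in \cite{Cha,Dha} choose all color classes at once at random, and need $n$ to be much larger than $\Delta$ to concentrate the class sizes. We remove one class at a time instead. The danger is that this leaves an ever denser remainder. To prevent it, we sort each part by degree, cut it into blocks, and take the next classes from one random block of each part. Whichever vertices are removed from these blocks, their degrees are large enough on average to keep the density from rising appreciably. The last few vertices are colored by Theorem~\ref{theo:threshold}. Its proof pushes the uncolored vertices down a chain of random subsets, an idea taken from iterative absorption (see \cite{BGK}).

Two problems remain open.

\begin{ques*}
What is the value of $\lambda_k$?
\end{ques*}

The hardness results of \cite{PW,DW} for random instances suggest that a proof of $\lambda_k>1/(k-1)$ would not come from an efficient algorithm.

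\begin{ques*}
What is the best leading constant in Theorem~\ref{theo:threshold} when $\Delta/n^{k-1}$ is a fixed positive number?
\end{ques*}

Notation and quoted tools are collected in \S\ref{sec:prelim}. Theorems~\ref{theo:independent}, \ref{theo:threshold} and \ref{theo:transfer} are proved in \S\ref{sec:indep}, \S\ref{sec:threshold} and \S\ref{sec:transfer}, respectively.

\section{Preliminaries}\label{sec:prelim}

From now on, let
\[
r:=k-1,\qquad \mu:=(1-1/k)^{k-1}\le 1/2.
\]
A \emph{transversal} is a $1$-balanced set. The \emph{density} of a $k$-graph $H$ is the proportion of transversals that are edges, and $H^c$ is the $k$-graph formed by the other transversals. We write $e(S)$ for the number of edges in the induced $k$-graph $H[S]$, and $\deg(v,Y)$ for the number of edges $f\ni v$ with $f\setminus\{v\}\subseteq Y$. If $X$ and $Y$ are disjoint, then $\sum_{v\in X}\deg(v,Y)\le e(X\cup Y)$.

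A \emph{partial coloring} is a family of disjoint balanced independent sets, called \emph{classes}. Each class has its own color. In an $n$-balanced $k$-graph, the vertices left uncolored by a partial coloring form a balanced set.

Put $Q(x):=(x/\log x)^{1/r}$ for $x\ge3$ and $Q(x):=Q(3)$ for $0\le x\le3$. Then $Q$ is nondecreasing, $Q\ge1$, and $Q(ax)\le a^{1/r}Q(x)$ for $a\ge1$.

\begin{fact}\label{fact:Q}
Let $D\ge9$ and $a\ge 0$. If $Z\ge0$ is a random variable, possibly constant, with $\E[Z]\le aD$, then
\[
\E[Q(Z)]\le(2a)^{1/r}Q(D)+D^{1/(2r)}.
\]
\end{fact}

\begin{proof}
Considering $x\ge\sqrt D$ and $x<\sqrt D$ separately gives $Q(x)\le(2x/\log D)^{1/r}+D^{1/(2r)}$ for all $x\ge0$. The right side is concave in $x$, so Jensen's inequality applies.
\end{proof}

We will often use that $D^{1/(2r)}\log D=o(Q(D))$. The next theorem was conjectured by Feige.

\begin{theo}[\cite{FHW,NW}]\label{theo:feige}
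If $Z_1,\dots,Z_r$ are independent nonnegative random variables of mean $1$, then $\P[Z_1+\dots+Z_r<r+1]\ge\mu$.
\end{theo}

Feige \cite{Fei} proved this with $1/13$ in place of $\mu$. All the lemmas below remain valid with $\mu:=1/13$, and that value suffices for Theorems~\ref{theo:main} and \ref{theo:transfer}.

A \emph{fractional perfect matching} gives nonnegative weights to the edges so that the weights at each vertex sum to $1$. The following is the partite form of an argument from \cite{AFH,FJ}.

\begin{Lemma}\label{lemma:fractional}
If $F$ is an $M$-balanced $k$-graph with $\Delta(F)<\mu M^r$, then $F^c$ has a fractional perfect matching.
\end{Lemma}

\begin{proof}
Suppose not. By Farkas' lemma there is $y\colon V(F)\to\mathbb R$ whose total sum is negative and whose sum on every edge of $F^c$ is nonnegative. Let $X_i$ be the value of $y$ at a uniformly random vertex of the $i$th part, chosen independently for each $i$. Let $a_i$ be the minimum of $y$ on that part. We may assume that $\E[X_i]-a_i$ is largest for $i=k$. Since $\sum_{i\le k}\E[X_i]<0$, we have
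\[
b:=-a_k-\sum_{i\le r}\E[X_i]>\E[X_k]-a_k\ge0.
\]
Hence the variables $Z_i:=1+(X_i-\E[X_i])/b$ are nonnegative with mean $1$. The event $\sum_{i\le r}Z_i<r+1$ is the event $a_k+\sum_{i\le r}X_i<0$. By Theorem~\ref{theo:feige}, a vertex of the last part with value $a_k$ lies in at least $\mu M^r$ transversals of negative sum. These are all edges of $F$, a contradiction.
\end{proof}

We need one concentration inequality.

\begin{theo}[Hoeffding \cite{Hoe}]\label{theo:hoeffding}
Draw $m$ items uniformly without replacement from a finite list of numbers in $[0,1]$. For $t>0$, the sample mean exceeds the mean of the list by $t$ or more with probability at most $\exp(-2mt^2)$.
\end{theo}

Next is the weak hypergraph regularity lemma. The form below is obtained by refining the partition $V_1,\dots,V_k$ (see also \cite[\S9]{KKM}) and discarding a few clusters so that all parts have equally many.

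\begin{theo}[Chung \cite{Chu}]\label{theo:regularity}
For every $\xi>0$ there is $M_0$ such that the following holds for every $m$-balanced $k$-graph with $m\ge M_0$. For some $M\le M_0$ and $b\ge(1-\xi)m/M$, each part contains $M$ disjoint sets of size $b$, called \emph{clusters}, such that all but at most $\xi M^k$ cells are regular. Here a \emph{cell} consists of one cluster from each part. It is \emph{regular} if replacing its clusters by any subsets of size at least $\xi b$ changes its density by at most $\xi$.
\end{theo}

Finally, we use the partite absorbing lemma in qualitative form.

\begin{theo}[Lo and Markstr\"om \cite{LM}]\label{theo:absorb}
For every $\eta>0$ there is $\gamma>0$ such that the following holds for large $m$. Let $F$ be an $m$-balanced $k$-graph in which all degrees are at least $(1/2+\eta)m^r$. Then there is a balanced set $A$, with at most $\eta m$ vertices per part, such that $F[A\cup W]$ has a perfect matching for every balanced $W\subseteq V(F)\setminus A$ with at most $\gamma m$ vertices per part.
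\end{theo}

\section{Proof of Theorem~\ref{theo:independent}}\label{sec:indep}

We sample a fixed number of vertices from each of the first $r$ parts. The last part is allowed to have a different size, which will be needed in \S\ref{sec:threshold}.

\begin{Lemma}\label{lemma:sample}
Let $H$ be a $k$-graph of density at most $p<1$ with $|V_1|=\dots=|V_r|=N$. Let $1\le u\le s$ be integers such that
\[
\theta:=(1-p)^{s^r}-r\left(\frac{3s^2}{uN}\right)^u>0.
\]
Then $H$ has an independent set with more than $s-u$ vertices in each of $V_1,\dots,V_r$ and at least $\theta|V_k|$ vertices in $V_k$.
\end{Lemma}

\begin{proof}
Take $s$ independent uniform samples from each of $V_1,\dots,V_r$. Let $U$ be the set of vertices of $V_k$ that form no edge with the sampled vertices.

For $0\le j\le r$, consider all samples from $V_1,\dots,V_j$, the first sample from each of $V_{j+1},\dots,V_r$, and an independent uniform vertex of $V_k$. Let $a_j$ be the probability that these vertices span no edge. Then $a_0\ge1-p$ and $a_r=\E[|U|]/|V_k|$. For $j\ge1$, condition on those of the listed vertices that lie outside $V_j$, and let $\varphi$ be the proportion of $V_j$ that forms no edge with them. Jensen's inequality gives
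\[
a_j=\E[\varphi^s]\ge\E[\varphi]^s=a_{j-1}^s.
\]
Therefore $\E[|U|]\ge(1-p)^{s^r}|V_k|$.

Call an outcome \emph{bad} if, in some part, at least $u$ samples repeat an earlier sample. This has probability at most $r\binom su(s/N)^u\le r(3s^2/(uN))^u$. Since $|U|\le|V_k|$, the outcomes that are not bad contribute at least $\theta|V_k|>0$ to $\E[|U|]$. So one of them has $|U|\ge\theta|V_k|$, and its sampled vertices together with $U$ form the required set.
\end{proof}

\begin{Lemma}\label{lemma:alpha}
Let $0<\sigma<1$ and $0<\lambda<\sigma/r$, and let $D$ be large in terms of $k,\sigma,\lambda$. If $D\le(1-\sigma)n^r$, then every $n$-balanced $k$-graph $H$ with at most $Dn$ edges has $\alpha_b(H)\ge\lambda^{1/r}n/Q(D)$.
\end{Lemma}

\begin{proof}
Choose $\lambda'\in(\lambda,\sigma/r)$ and $\delta\in(0,1)$ with $(1-\delta)^{2r}\lambda'\ge\lambda$. Set
\[
p:=D/n^r,\qquad s:=\lfloor(\lambda')^{1/r}n/Q(D)\rfloor,\qquad u:=\lceil\delta s\rceil.
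\]
As $n/Q(D)\ge(\log D)^{1/r}$, for large $D$ we have $u\ge2$ and $s\ge(1-\delta)(\lambda')^{1/r}n/Q(D)$. Also $1-p\ge\exp(-p/\sigma)$, $ps^r\le\lambda'\log D$, and $s/n\le D^{-1/r+o(1)}$. Hence
\[
(1-p)^{s^r}\ge D^{-\lambda'/\sigma}\ge\frac{2s}{n}
\qquad\text{and}\qquad
r\left(\frac{3s^2}{un}\right)^u\le r\left(\frac{3s}{\delta n}\right)^2\le\frac sn.
\]
Lemma~\ref{lemma:sample} applies with $\theta\ge s/n$ and gives $\alpha_b(H)\ge s-u+1\ge(1-\delta)s\ge\lambda^{1/r}n/Q(D)$.
\end{proof}

Theorem~\ref{theo:independent} follows on taking $\lambda=(1-\eps)/r$ and $\sigma=1-\eps/2$. We also record a cruder bound with no restriction on $n$ or $D$.

\begin{corl}\label{corl:crude}
For $0<\sigma<1$ there is $c=c(k,\sigma)>0$ such that every $n$-balanced $k$-graph $H$ with density at most $1-\sigma$ and at most $Dn$ edges has $\alpha_b(H)\ge cn/Q(D)$.
\end{corl}

\begin{proof}
We may assume that $H$ has exactly $Dn$ edges. Let $D_0$ be large enough for Lemma~\ref{lemma:alpha} with $\lambda=\sigma/(2r)$. If $D_0\le(1-\sigma)n^r$, apply that lemma with $\max\{D,D_0\}$ in place of $D$. Otherwise $n$ is bounded, and $\alpha_b(H)\ge1$ suffices.
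\end{proof}

\section{Proof of Theorem~\ref{theo:threshold}}\label{sec:threshold}

The first subsection shows how to color a prescribed small set, and the second how to color almost all vertices. The third alternates between the two. We will repeatedly use that, for $0<\eps<\mu$,
\begin{equation}\label{eq:shrink}
m'\ge(1-\eps/k)m\quad\Longrightarrow\quad(\mu-\eps)m^r\le(\mu-\eps/2)(m')^r.
\end{equation}
This holds because $(m')^r\ge(1-\eps)m^r$ and $\mu\le1/2$.

\subsection{Coloring a Prescribed Set}

\begin{Lemma}\label{lemma:cover}
Let $0<\beta\le1/(4k^2)$. Let $X$ and $Y$ be disjoint vertex sets of a $k$-graph $H$, where $Y$ is $m$-balanced and $X$ has at most $\beta m$ vertices in each part. Suppose that
\[
\deg(v,Y)\le m^r/2\ \text{ for all }v\in X,\qquad\text{and}\qquad\sum_{v\in X}\deg(v,Y)\le Dm.
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{cov1} There is a partial coloring of $H[X\cup Y]$ with $O_k(Q(\beta^{k-2}D))$ colors that colors all of $X$ and exactly $|X|$ vertices in each part.
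\item\label{cov2} If $k=2$ and $\beta\le D^{-L}$, where $L\ge1$ and $D$ is large in terms of $L$, then $50Q(D)/L$ colors suffice for this.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $i=1,\dots,k$ in turn, we color $X_i:=X\cap V_i$ with classes contained in $X_i\cup(Y\setminus V_i)$. In total this colors $|X|\le m/(4k)$ vertices in each part. So at every moment we can pick an uncolored $m'$-balanced set $Y'\subseteq Y$, where $m':=m-|X|$. We have $(m')^r\ge\frac34m^r$, and hence $\deg(v,Y')\le\frac23(m')^r$ for $v\in X$. By symmetry it is enough to treat $i=1$.

\smallskip
\emph{Case 1: $k\ge3$.} Put $W:=\beta^{k-2}D$. Let $X'$ be the currently uncolored part of $X_1$, and let $s:=|X'|$. We are in \emph{phase} $j\ge0$ while $2^{-j-1}\beta m<s\le2^{-j}\beta m$. During this phase,
\[
D(s/m)^{k-2}\le2^{-j}W.
\]

Suppose that $2^{-j}W>1/4$. The density of $H[X'\cup(Y'\setminus V_1)]$ is at most $\min\{2/3,\,4Dm/(3sm^r)\}$. By averaging, we can shrink its last $r$ parts to size $s$ without raising the density. The resulting $s$-balanced $k$-graph has at most $\frac43D(s/m)^{k-2}s\le\frac43 2^{-j}Ws$ edges. Corollary~\ref{corl:crude} provides a class with $\Omega_k(s/Q(2^{-j}W))$ vertices in $X'$. Repeating this, we finish phase $j$ with $O_k(Q(2^{-j}W))$ colors.

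Suppose instead that $2^{-j}W\le1/4$. By averaging, there are $s$-subsets of $Y'\cap V_2,\dots,Y'\cap V_{k-1}$ which, together with $X'$ and $Y'\cap V_k$, span at most $Dm(s/m')^{k-2}\le m/3$ edges. At least $m'-m/3\ge s$ vertices of $Y'\cap V_k$ lie in none of these edges. So one class covers all of $X'$.

If $W<9$, we have used $O_k(1)$ colors. Otherwise there are $O(\log W)$ phases of the first kind, and Fact~\ref{fact:Q} bounds the number of colors by
\[
O_k\Big(\sum_{j\ge0}2^{-j/r}Q(W)+W^{1/(2r)}\log W\Big)=O_k(Q(W)).
\]

\smallskip
\emph{Case 2: $k=2$.} Assume $X_1\neq\emptyset$. To prove \ref{cov1}, set $L:=1$ and replace $D$ by $\min\{D,|X_1|\}$. After this change $X_1$ still sends at most $Dm$ edges to $Y$. To prove \ref{cov2}, leave $D$ as it is.

Give each $v\in X_1$ the weight $2\deg(v,Y)/m+D/|X_1|$. The total weight is at most $3D$. Partition $X_1$ into as few \emph{groups} as possible, subject to each group being a single vertex or having weight at most $1$. Any two groups together weigh more than $1$, so there are at most $6D+1$ groups. Each group has at most $m/2$ neighbors in $Y$. Since $m'-m/2\ge|X_1|$, any one group can be covered by one class at any time. This settles \ref{cov1} for bounded $D$, so let $D$ be large.

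Every group has at most $mD^{-L}$ vertices. In \ref{cov1} this is because its size is at most $|X_1|/D$, and in \ref{cov2} it is because $|X_1|\le\beta m$. Put $u:=\lfloor(L\log D)/4\rfloor$, and suppose that $N\ge\sqrt D$ groups are uncolored. Form a bipartite graph between these groups and $Y'\cap V_2$ by joining each group to all its neighbors. Its density is at most $2/3$. Apply Lemma~\ref{lemma:sample} with $s=2u$, for which
\[
\theta=9^{-u}-(12u/N)^u\ge\tfrac12\,9^{-u}\ge\tfrac12D^{-0.55L}.
\]
We obtain $u+1$ groups with at least $\theta m'\ge(u+1)mD^{-L}$ common non-neighbors in $Y'\cap V_2$. One class therefore covers all $u+1$ of them. When fewer than $\sqrt D$ groups remain, we cover them one by one. The number of colors spent on $X_1$ is at most
\[
\frac{6D+1}{u+1}+\sqrt D\le\frac{25D}{L\log D}.
\]
Doing the same for $X_2$ proves both assertions.
\end{proof}

\subsection{Coloring Almost All Vertices}

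Here we turn a fractional matching of clusters into a partial coloring. The same use of regularity is standard for matchings; see \cite{KOT}.

\begin{Lemma}\label{lemma:almost}
Let $0<\eps<\mu$ and $\gamma>0$, and let $m$ be large in terms of $k,\eps,\gamma$. Let $H$ be an $m$-balanced $k$-graph with at most $Dm$ edges and $\Delta(H)\le(\mu-\eps)m^r$. Then $H$ has a partial coloring with $O_{k,\eps,\gamma}(Q(D))$ colors that leaves at most $\gamma m$ vertices of each part uncolored.
\end{Lemma}

\begin{proof}
Apply Theorem~\ref{theo:regularity} with $\xi$ small in terms of $k,\eps,\gamma$. In each part, at most $\sqrt\xi M$ clusters lie in more than $\sqrt\xi M^r$ irregular cells. Discard $\lfloor\sqrt\xi M\rfloor$ clusters from each part, including all of these, and let $M'$ be the number left in each part.

Let $F$ be the $k$-graph on the remaining clusters whose edges are the cells that are irregular or have density above $1-\eps$. A cluster meets at most $b(\mu-\eps)m^r$ edges of $H$. As $(\mu-\eps)/(1-\eps)<\mu$ and $\xi$ is small,
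\[
\Delta(F)\le\left(\frac{\mu-\eps}{(1-\eps)(1-\xi)^r}+\sqrt\xi\right)M^r<\mu(M')^r.
\]
By Lemma~\ref{lemma:fractional}, $F^c$ has a fractional perfect matching $w$.

For each cell $f$ of $F^c$ in turn, we color exactly $\lfloor(1-\xi)w(f)b\rfloor$ new vertices in each cluster of $f$, as follows. At all times every cluster has at least $b':=\lceil\xi b\rceil$ uncolored vertices. Choose $b'$ of them in each cluster of $f$. By regularity they induce a $k$-graph of density at most $1-\eps/2$, and it has at most $Dm=O(Db')$ edges. Corollary~\ref{corl:crude} gives a class with $\Omega(m/Q(D))$ vertices per part. We take such classes until the quota of $f$ is met, trimming the last one if necessary.

Altogether we use $O(Q(D))+M^k=O(Q(D))$ colors. In each part we color at least $(1-\xi)M'b-M^k\ge(1-\gamma)m$ vertices.
\end{proof}

This already gives a bound that is linear in the average degree.

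\begin{Lemma}\label{lemma:linear}
Let $0<\eps<\mu$, and let $m$ be large in terms of $k,\eps$. If $H$ is an $m$-balanced $k$-graph with at most $Dm$ edges and $\Delta(H)\le(\mu-\eps)m^r$, then $\chi_b(H)=O_{k,\eps}(D+1)$.
\end{Lemma}

\begin{proof}
We first show that $\chi_b(H)\le k\Delta(H)+1$. Apply Theorem~\ref{theo:absorb} to $H^c$ with $\eta=\eps/k$ to get $\gamma$ and $A$. By \eqref{eq:shrink} and Lemma~\ref{lemma:almost}, some partial coloring of $H-A$ misses at most $\gamma m$ vertices per part. Split its classes into transversals, and match the uncolored vertices together with $A$. This gives a perfect matching of $H^c$.

As in \cite{Cha,Dha}, color the members of this matching greedily, with one color on all vertices of a member. A member meets at most $k\Delta(H)$ edges of $H$. Each of these has a vertex outside the member, and so forbids at most one color. Hence $k\Delta(H)+1$ colors suffice.

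Now put $\beta:=\eps/(4k^2)$. Let $X$ consist of the $\lfloor\beta m/2\rfloor$ vertices of largest degree in each part, and let $Y:=V(H)\setminus X$. By \eqref{eq:shrink}, Lemma~\ref{lemma:cover} applies with $2D$ in place of $D$. It colors $X$ with $O_k(Q(D))=O_k(D+1)$ colors and leaves at least $(1-\eps/k)m$ vertices per part uncolored. These vertices have degree at most $2D/\beta$. By \eqref{eq:shrink} and the first part of the proof, used with $\eps/2$, another $2kD/\beta+1$ colors finish the coloring.
\end{proof}

\subsection{Completing the Coloring}

The hypothesis of Theorem~\ref{theo:threshold} implies that $n$ is large and that $\Delta\le(\mu-\eps')n^r$ for some $\eps'=\eps'(k,\eps)\in(0,\mu)$. So the theorem is a consequence of the following statement.

\begin{prop}\label{prop:threshold}
Let $0<\eps<\mu$, let $n$ be large in terms of $k,\eps$, and let $D\ge0$. If $H$ is an $n$-balanced $k$-graph with at most $Dn$ edges and $\Delta(H)\le(\mu-\eps)n^r$, then $\chi_b(H)=O_{k,\eps}(Q(D))$.
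\end{prop}

\begin{proof}
We may assume that $D\le n^r$ and, by Lemma~\ref{lemma:linear}, that $D\ge9$. Let $J$ be the largest integer with $2^{Jr}\le D^{1-1/(2r)}$. Then
\[
0\le J=O(\log D),\qquad 2^{-J}n\ge n^{1/(2r)},\qquad 2^{-Jr}D\le2^rD^{1/(2r)}.
\]
Order each part uniformly at random, independently of the others. For $0\le j\le J$, let $U_j$ consist of the first $n_j:=\lfloor2^{-j}n\rfloor$ vertices of each part, and put $D_j:=e(U_j)/n_j$. Define \emph{layers} $Y_j:=U_j\setminus U_{j+1}$ for $j<J$, and $Y_J:=U_J$. The layer $Y_j$ is $m_j$-balanced with $m_j\ge n_j/2$, and $n_j\le6m_{j+1}$ for $j<J$.

\begin{claim}\label{claim:layers}
The orderings can be chosen so that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{lay1} $\deg(v,Y_j)\le(\mu-\eps/2)m_j^r$ for all $v\in V(H)$ and $0\le j\le J$;
\item\label{lay2} $D_J+\sum_{j<J}Q(D_j)=O_k(Q(D))$.
\end{enumerate}
\end{claim}

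\begin{proof}
Fix $v$ and $j$. Among the transversals through $v$, the proportion of edges is at most $\mu-\eps$. Restrict the $r$ parts not containing $v$ to $Y_j$, one part at a time. Given the earlier restrictions, the new proportion is the mean of $m_j$ numbers drawn without replacement from a list in $[0,1]$ whose mean is the old proportion. By Theorem~\ref{theo:hoeffding}, it grows by more than $\eps/(2k)$ with probability at most $\exp(-\eps^2m_j/(2k^2))$. There are $O_k(n\log n)$ such events in all, and $m_j\ge n^{1/(2r)}/4$. Thus \ref{lay1} holds with probability $1-o(1)$.

Next, $\E[D_j]\le D(n_j/n)^r\le2^{-jr}D$. By Fact~\ref{fact:Q}, the left side of \ref{lay2} has expectation at most
\[
(2^r+J)D^{1/(2r)}+\sum_{j\ge0}2^{1/r-j}Q(D)=O_k(Q(D)).
\]
By Markov's inequality, \ref{lay2} holds with probability at least $1/2$.
\end{proof}

Fix such orderings and put $\beta:=\eps/(4k^2)$. We color the layers in order. When we reach $Y_j$, all earlier layers will be fully colored and all later layers untouched. Moreover, the set $R_j$ of uncolored vertices in $Y_j$, which is then balanced, will have at least $(1-\eps/(2k))m_j$ vertices per part. This is true for $j=0$.

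By \ref{lay1} and \eqref{eq:shrink}, $H[R_j]$ satisfies the degree condition of Lemmas~\ref{lemma:almost} and \ref{lemma:linear} with $\eps/4$ in place of $\eps$. Its average degree is at most $4D_j$. For $j<J$ we perform two steps.
\begin{enumerate}[label=(\textbf{Lay\arabic*}),leftmargin=*]
\item Apply Lemma~\ref{lemma:almost} to $H[R_j]$ with $\gamma=\beta/6$. The set $X$ of vertices of $R_j$ still uncolored has at most $\beta m_{j+1}$ vertices per part.
\item Apply Lemma~\ref{lemma:cover}\ref{cov1} to $X$ and $Y_{j+1}$. Its hypotheses follow from \ref{lay1} and from $e(U_j)\le6D_jm_{j+1}$.
\end{enumerate}
These steps finish $Y_j$ with $O_{k,\eps}(Q(D_j))$ colors. They color at most $k\beta m_{j+1}\le\eps m_{j+1}/(2k)$ vertices in each part of $Y_{j+1}$, as required. Finally, Lemma~\ref{lemma:linear} colors $R_J$ with $O_{k,\eps}(D_J+1)$ colors. By \ref{lay2}, the total is $O_{k,\eps}(Q(D))$.
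\end{proof}

\section{Proof of Theorem~\ref{theo:transfer}}\label{sec:transfer}

Fix an admissible $\lambda$, with $C_0$ as in Definition~\ref{def:admissible}, and a sufficiently small $\delta>0$. In this section, the constants in $O(\cdot)$ without subscripts depend only on $k$ and $\lambda$. We consider $n$-balanced $k$-graphs $H$ such that
\begin{equation}\label{eq:setting}
|E(H)|\le Dn,\qquad\Delta(H)\le\Delta,\qquad\Delta\ge D\ge C,\qquad n\ge C\Delta^{1/r}.
\end{equation}
Our aim is to show that, for $C$ large enough,
\begin{equation}\label{eq:goal}
\chi_b(H)\le(1+O(\delta))\lambda^{-1/r}Q(D).
\end{equation}
Since $\lambda$ can be taken arbitrarily close to $\lambda_k$ and $\delta$ arbitrarily small, this gives the first assertion of the theorem. We begin with the case in which vertices of large degree carry few edges, then reduce the general case to it, and finally prove the second assertion.

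\subsection{The Coloring Procedure}

\begin{Lemma}\label{lemma:bulk}
Let $K\ge1$, and let $C$ be large in terms of $k,\lambda,\delta,K$. Suppose that \eqref{eq:setting} holds and that the degrees in $H$ exceeding $KD$ sum to at most $Dn/\log D$. Then \eqref{eq:goal} holds.
\end{Lemma}

\begin{proof}
We use the parameters
\[
p:=\frac{D}{n^r},\qquad\xi:=\frac{\delta^{k+2}}{3k2^k},\qquad M:=\left\lceil\frac{kK}{\delta\xi}\right\rceil.
\]
Starting from $n_0:=n$, define
\[
b_j:=\lfloor n_j/M\rfloor,\qquad s_j:=\lfloor\delta b_j\rfloor,\qquad\tau_j:=s_j/n_j,\qquad n_{j+1}:=n_j-s_j.
\]
Let $T$ be the first index with $n_T\le\delta n$. As $n$ is large, for $j<T$ we have $b_j\ge\delta n/(2M)\ge M$ and $\delta/(2M)\le\tau_j\le\delta/M$. In particular, $T=O_{k,\delta,K}(1)$ and $n_T\ge\delta n/2$.

Let $R_0:=V(H)$. For $j=0,\dots,T-1$, round $j$ starts with an $n_j$-balanced set $R_j$ of uncolored vertices and runs as follows.
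\begin{enumerate}[label=(\textbf{Col\arabic*}),leftmargin=*]
\item List each part of $R_j$ in nonincreasing order of degree in $H[R_j]$. Cut the first $Mb_j$ vertices of each list into $M$ consecutive \emph{blocks} of size $b_j$.
\item Choose one block from each part, uniformly and independently. Let $B_j$ be their union.
\item\label{col3} Repeatedly give a new color to a largest balanced independent set among the uncolored vertices of $B_j$. Stop when exactly $s_j$ vertices of each chosen block are colored, trimming the last class if necessary. Let $R_{j+1}$ be the uncolored part of $R_j$.
\end{enumerate}

To see that \ref{col3} can be carried out, put
\[
D_j:=\frac{e(B_j)}{(1-\delta)b_j}+\frac{D}{\log D}.
\]
Then $C_0\le D_j\le3\Delta$ and $\log D_j\ge(1-\delta)\log D$. Throughout \ref{col3}, the uncolored part of $B_j$ is $b'$-balanced for some $b'\ge(1-\delta)b_j\ge C_0(3\Delta)^{1/r}$, and it spans at most $D_jb'$ edges. By admissibility, every class has at least $(1-\delta)b_j(\lambda\log D_j/D_j)^{1/r}$ vertices per part before trimming. So the number $q_j$ of colors used in round $j$ satisfies
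\begin{equation}\label{eq:round}
q_j\le1+(1+O(\delta))\,s_j\left(\frac{D_j/b_j^r}{\lambda\log D}\right)^{1/r}.
\end{equation}

The key point is that the expected density of the uncolored set barely grows.

\begin{claim}\label{claim:density}
For $0\le j\le T$ we have $\E[e(R_j)]\le(1+\delta)pn_j^k$.
\end{claim}

\begin{proof}
Let $j<T$ and condition on the rounds before round $j$. Write $b:=b_j$ and $S:=R_j\setminus R_{j+1}$. All degrees are taken in $H[R_j]$.

Let $d_1\ge\dots\ge d_{n_j}$ be the degrees in one part. They sum to $e(R_j)$, and the hypothesis of the lemma gives
\[
d_1+\dots+d_b\le bKD+Dn/\log D\le2\xi Dn.
\]
Since $n_j\le(M+1)b$, it follows that
\[
b\sum_{\ell=1}^Md_{\ell b}\ge\sum_{h>b}d_h\ge e(R_j)-2\xi Dn.
\]
Every vertex of the $\ell$th block has degree at least $d_{\ell b}$. Hence, whichever $s_j$ vertices of the chosen block are colored, their expected degree sum is at least
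\[
\frac{s_j}{M}\sum_{\ell=1}^Md_{\ell b}\ge\tau_j\,b\sum_{\ell=1}^Md_{\ell b}\ge\tau_j\big(e(R_j)-2\xi Dn\big).
\]

As $S\subseteq B_j$, Bonferroni's inequality gives
\[
e(R_{j+1})\le e(R_j)-\sum_{v\in S}\deg(v)+\sum_{f\in E(H[R_j])}\binom{|f\cap B_j|}{2}.
\]
Two vertices from different parts both lie in $B_j$ with probability at most $M^{-2}$. By the choice of $M$, the last sum therefore has expectation at most $\binom k2Dn/M^2\le k\xi\tau_jDn$. Summing the degree estimate over the $k$ parts and removing the conditioning, we get
\[
\E[e(R_{j+1})]\le(1-k\tau_j)\E[e(R_j)]+3k\xi\tau_jDn.
\]
Now $1-k\tau_j\le(n_{j+1}/n_j)^k$, $Dn=pn^k$ and $n_{j+1}\ge\delta n/2$. Thus
\[
\frac{\E[e(R_{j+1})]}{n_{j+1}^k}\le\frac{\E[e(R_j)]}{n_j^k}+3k\xi\left(\frac2\delta\right)^k\tau_jp=\frac{\E[e(R_j)]}{n_j^k}+\delta^2\tau_jp.
\]
The claim follows, since $e(R_0)\le pn^k$ and $\sum_{j<T}\tau_j\le\sum_{j<T}s_j/(\delta n)\le1/\delta$.
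\end{proof}

We now count colors. Each edge of $H[R_j]$ lies in $B_j$ with probability at most $M^{-k}$, so Claim~\ref{claim:density} gives $\E[e(B_j)]\le(1+2\delta)pb_j^k$. For large $D$ we also have $D/\log D=pn^r/\log D\le\delta pb_j^r$. Hence $\E[D_j/b_j^r]\le(1+O(\delta))p$. By \eqref{eq:round}, Jensen's inequality and $\sum_js_j\le n$,
\[
\E\Big[\sum_{j<T}q_j\Big]\le T+(1+O(\delta))\,n\left(\frac{p}{\lambda\log D}\right)^{1/r}\le(1+O(\delta))\lambda^{-1/r}Q(D).
\]

It remains to color $R_T$. In every outcome, $\Delta(H[R_T])\le\Delta\le\mu n_T^r/2$. Proposition~\ref{prop:threshold} with $\eps=\mu/2$ therefore gives $\chi_b(H[R_T])=O(Q(e(R_T)/n_T))$, with a constant that depends only on $k$. By Claim~\ref{claim:density}, $\E[e(R_T)/n_T]\le2\delta^rD$. Fact~\ref{fact:Q} now yields $\E[\chi_b(H[R_T])]=O(\delta)Q(D)$. The expected total number of colors thus obeys the bound in \eqref{eq:goal}, and so does the total in some outcome.
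\end{proof}

\subsection{Vertices of Large Degree}

Let $H$ be any $n$-balanced $k$-graph satisfying \eqref{eq:setting}, with $C$ large in terms of $k,\lambda,\delta$. Set $K:=\delta^{-r}$ and $m:=\lceil n/2\rceil$. Let $X$ be the set of vertices of degree greater than $KD$; it has at most $n/K$ vertices in each part. Choose an $m$-balanced set $Y$ disjoint from $X$. Note that $\Delta\le m^r/2$ and $e(X\cup Y)\le2Dm$.

\smallskip
\emph{Case 1: $k\ge3$.} Apply Lemma~\ref{lemma:cover}\ref{cov1} with $\beta=2/K$. By Fact~\ref{fact:Q}, it colors $X$ with $O(Q(4D/K))=O(\delta)Q(D)$ colors. What remains is $n'$-balanced with $n'\ge(1-k\delta)n$, and has maximum degree at most $KD$. Lemma~\ref{lemma:bulk} applies to it with $Dn/n'$ and $2\Delta$ in place of $D$ and $\Delta$. This proves \eqref{eq:goal}.

\smallskip
\emph{Case 2: $k=2$.} Now coloring $X$ may take a constant fraction of the colors, so we charge these colors to the edges they remove. Here $K=1/\delta$.

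Let $X_0\subseteq X$ be the set of vertices of degree greater than $D^{K+2}$. It has at most $nD^{-K-1}\le(2D)^{-K}m$ vertices in each part. Apply Lemma~\ref{lemma:cover}\ref{cov2} to $X_0$ and $Y$, with $2D$ in place of $D$, $L=K$ and $\beta=(2D)^{-K}$. This colors $X_0$, and $|X_0|$ vertices of each part in total, with $O(\delta)Q(D)$ colors.

Let $R$ denote the current set of uncolored vertices. Call a vertex of $R$ \emph{heavy} if its degree in $H[R]$ exceeds $KD$. As long as the degrees in $H[R]$ of the heavy vertices sum to more than $Dn/\log^2D$, we create a new class in the way described next. One side of each such class lies in $X\setminus X_0$, so $R$ always has at least $n-|X|\ge(1-2\delta)n$ vertices per part.

The heavy degrees lie between $KD$ and $D^{K+2}$. This range is covered by $O_\delta(\log D)$ intervals of the form $[a,(1+\delta)a)$. So for some $a$ and $s$, one part contains a set $A$ of $s$ heavy vertices whose degrees in $H[R]$ lie in $[a,(1+\delta)a)$, where
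\[
as\ge Dn/\log^4D,\qquad a\le\Delta,\qquad s\le\delta n.
\]
By averaging, the other part of $R$ contains $s$ vertices that span at most $D's$ edges with $A$, where
\[
D':=\frac{(1+\delta)as}{(1-2\delta)n}\ge\frac{D}{\log^4D}\ge C_0.
\]
Moreover $s/D'\ge n/(2\Delta)\ge C_0$. By admissibility, these $2s$ vertices contain a $t$-balanced independent set with
\[
t\ge\frac{\lambda s\log D'}{D'}\ge(1-O(\delta))\frac{\lambda n\log D}{a}.
\]
This is the new class. Coloring it removes at least $at\ge(1-O(\delta))\lambda n\log D$ edges from $H[R]$.

When the process stops, the number of classes it has created is therefore at most
\begin{equation}\label{eq:heavy}
(1+O(\delta))\frac{Dn-e(R)}{\lambda n\log D}.
\end{equation}
Say $R$ is now $n'$-balanced, and put $D'':=e(R)/n'+\delta D$, so that $\delta D\le D''\le2D$. Any degree in $H[R]$ that exceeds $(K/\delta)D''$ belongs to a heavy vertex. Such degrees thus sum to at most $Dn/\log^2D\le D''n'/\log D''$. Apply Lemma~\ref{lemma:bulk} to $H[R]$ with $K/\delta$, $D''$ and $2\Delta$ in place of $K$, $D$ and $\Delta$. It gives
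\[
\chi_b(H[R])\le(1+O(\delta))\frac{e(R)+\delta Dn}{\lambda n\log D}.
\]
Adding \eqref{eq:heavy} and the colors spent on $X_0$ proves \eqref{eq:goal}.

\subsection{Optimality}

Now let $\lambda>0$ be any number for which the conclusion of Theorem~\ref{theo:transfer} holds with some $C$, and let $0<\delta<1/2$. Given an $n$-balanced $k$-graph $H$ with at most $Dn$ edges, delete the $\lfloor\delta n\rfloor$ vertices of largest degree from each part. The resulting $k$-graph $H'$ has average degree at most $D/(1-\delta)$ and maximum degree at most $D/\delta$. If $D$ and $n/D^{1/r}$ are large enough, the assumed bound applies to $H'$, and
\[
\alpha_b(H)\ge\frac{(1-\delta)n}{\chi_b(H')}\ge\left(\frac{(1-\delta)^k\lambda\log D}{D}\right)^{1/r}n.
\]
So $(1-\delta)^k\lambda$ is admissible for every such $\delta$, and hence $\lambda\le\lambda_k$. This completes the proof of Theorem~\ref{theo:transfer}, and with it that of Theorem~\ref{theo:main}.

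\end{document}
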